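\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dP}{\check{\mathbb{P}}^2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oC}{\overline{C}}
\newcommand{\bw}{\bigwedge\nolimits^2}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
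\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Pencils, abelian relations, and a question of Serre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two components through the origin of the first characteristic variety
of a quasi-K\"ahler group have independent tangent spaces. We show that
the tangent spaces of any $d$ components satisfy at most $(d-1)(d-2)$
independent linear relations, and that this is optimal for every $d$.
The same number bounds the relations in each nilpotent quotient, and
the relations at all characters taken together. In the extremal case
there is an additional relation among cup products. We apply this to
the kernel of the sum map from a product of $d\ge5$ surface groups of
genus $g\ge2$ to $\Z^{2g}$. This group has the Malcev Lie algebra of a
quasi-K\"ahler group if and only if $g<\binom{d-1}{2}$, and it is a
projective group when $g\le\binom{d-2}{2}$.
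\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Characteristic varieties and pencils}
Let $M$ be a connected quasi-compact K\"ahler manifold, that is, the
complement of a normal crossing divisor in a compact K\"ahler manifold
$\oM$. The group $G=\pi_1(M)$ is then called {\em quasi-K\"ahler}. Its
first characteristic variety is
\[
\V_1(G)=\{\rho\in\T_G=\Hom(G,\C^*)\mid H^1(G,{}_\rho\C)\ne0\}.
\]
By Arapura \cite{A}, the positive-dimensional components of $\V_1(G)$
through $1$ are subtori, pulled back along maps from $M$ to curves.

Dimca, Papadima and Suciu \cite{DPS,DPS2} turned the position of these
tori into an obstruction to realizing a group as $\pi_1(M)$. Their
tangent spaces $\TT^\alpha\subset H^1(G,\C)$ are $0$- or $1$-isotropic
for the cup product $\cup_G$, and they satisfy the {\em genericity}
condition $\TT^\alpha\cap\TT^\beta=0$ for $\alpha\ne\beta$. When $G$
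is $1$-formal, they are the components of the resonance variety
$\R_1(G)$. For arrangement groups, genericity goes back to Libgober
and Yuzvinsky \cite{LY}. Later work has treated translated components
\cite{ACM} and the scheme structure along a component \cite{AFRS,AFRS2}.

\subsection{The position obstruction}
Genericity concerns two components at a time. Our main result is the
optimal statement for any number of them.

\begin{thm}\label{thmA}
Let $\V^1,\dots,\V^d$ be $d\ge2$ distinct positive-dimensional
components of $\V_1(G)$ containing $1$, with tangent spaces $\TT^i$. Set
\[
\delta=\sum_{i=1}^d\dim\TT^i-\dim(\TT^1+\cdots+\TT^d).
\]
\begin{enumerate}
\item\label{a1} We have $\delta\le(d-1)(d-2)$.
\item\label{a2} Every integer from $0$ to $(d-1)(d-2)$ is the value of
$\delta$ for some smooth quasi-projective surface. For $d\ge4$, the
maximum is attained by a projective surface.
\item\label{a3} Suppose $d\ge3$ and $\delta=(d-1)(d-2)$. Then any $d-1$
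of the spaces $\TT^i$ are independent. Moreover, for $i\ne j$ there is a
non-zero $\eta\in\TT^i\wedge\TT^j$ with
$\cup_G(\eta)\in\sum_k\cup_G(\bw\TT^k)$.
\end{enumerate}
\end{thm}

For $d=2$, Part \eqref{a1} is the genericity condition. In general it
rests on Bol's bound for the rank of a web \cite{Bol,PP}. The link
between resonance and webs is due to Pereira \cite{P}, who obtained
abelian relations from logarithmic forms and their iterated integrals.
For arrangement complements, Part \eqref{a1} is implicit in his work.
For three pencils on a compact K\"ahler manifold, see Llosa Isenrich
\cite{LI}. Part \eqref{a3} comes from a second proof of the bound, which
uses only the Hodge index theorem.

\subsection{Nilpotent quotients and twisted coefficients}
The same constant controls more than $H^1(G,\C)$. Let
$f_i\colon M\to C_i$ be the map defining $\V^i$, and write $E_G$ for the
complex Malcev Lie algebra of $G$. For $\rho\in\T_G$, let
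$\delta(\rho)$ be the dimension of the kernel of
\[
\bigoplus_{i\,:\,\rho\in\V^i}H^1(C_i,{}_\rho\C)\longrightarrow
H^1(M,{}_\rho\C).
\]
In particular, $\delta(1)=\delta$.

\begin{thm}\label{thmB}
With this notation, the following hold.
\begin{enumerate}
\item\label{b1} The image of $E_G$ in $\prod_iE_{\pi_1(C_i)}$ has
codimension at most $(d-1)(d-2)$.
\item\label{b2} We have $\sum_{\rho\in\T_G}\delta(\rho)\le(d-1)(d-2)$.
\item\label{b3} There is a smooth projective threefold, with $d\le32$
such components, for which the image in \eqref{b1} does not contain the
derived subalgebra.
\end{enumerate}
\end{thm}

In the example of Part \eqref{b3}, the image of $G$ in
$\prod_i\pi_1(C_i)$ contains the commutator subgroup of no finite-index
subgroup. For open varieties this phenomenon is familiar from the
five-term relation of the dilogarithm. Our compact example comes from
Kummer surfaces.

\subsection{Serre's question}
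Serre asked which groups are fundamental groups of smooth
quasi-projective varieties. Delzant and Gromov \cite{DG} asked which
subgroups of products of surface groups are K\"ahler. Let $\Sigma$ be
the fundamental group of a closed orientable surface of genus $g$, and set
\[
K_{g,d}=\ker\big(\Sigma^d\to\Sigma_{\rm ab}\big),\qquad
(x_1,\dots,x_d)\mapsto[x_1]+\cdots+[x_d].
\]

\begin{thm}\label{thmC}
Let $d\ge5$ and $g\ge2$.
\begin{enumerate}
\item\label{c1} The group $K_{g,d}$ is finitely presented and $1$-formal.
It satisfies all the resonance obstructions of
\cite[Definition 6.1]{DPS}.
\item\label{c2} Its Malcev Lie algebra is that of a quasi-K\"ahler group
if and only if $g<\binom{d-1}{2}$. In that case it is the Malcev Lie
algebra of the fundamental group of a smooth projective surface.
\item\label{c3} If $g\le\binom{d-2}{2}$, then $K_{g,d}$ is itself the
fundamental group of a smooth projective surface.
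\end{enumerate}
\end{thm}

So Theorem \ref{thmA} excludes groups that pass the tests of \cite{DPS},
and within this family it is the only obstruction at the level of Malcev
Lie algebras. Realizing such a kernel by the general fiber of a map to a
torus would require $g\le d-2$. Part \eqref{c3} uses special fibers. Its
proof draws on the methods for Galois closures in \cite{MT,RTV,Li}.

Two questions are left open. We do not decide whether $K_{g,d}$ itself
is quasi-K\"ahler when $\binom{d-2}{2}<g<\binom{d-1}{2}$; for a given $g$,
this concerns at most one $d\ge5$. We also do not know whether, for
$d\ge5$, equality in Theorem \ref{thmA}\eqref{a1} always arises from a
smooth plane curve as in Section \ref{sec=plane}.

\section{Abelian relations}\label{sec=abel}

\subsection{Pencils}
A curve is always smooth, connected and algebraic. A {\em pencil} on $M$
is a holomorphic surjection $f\colon M\to C$ to a curve with $\chi(C)<0$
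which, after blowing up the boundary, extends to a map $\oM\to\oC$ with
connected fibers. Two maps $f,f'$ to curves are {\em independent} if
$df\wedge df'\not\equiv0$.

We use the following facts from \cite[\S V.1]{A} and
\cite[\S\S5--6]{DPS}. The assignment $f\mapsto f^*\T_{\pi_1(C)}$ is a
bijection from pencils, up to isomorphism of the target, to
positive-dimensional components of $\V_1(G)$ through $1$. The tangent
space of this component is $f^*H^1(C,\C)$. A pencil is onto on
fundamental groups. Distinct pencils are independent, and their tori
meet in a finite group.

\begin{lemma}[Bol \cite{Bol}]\label{lem=bol}
Let $u_1,\dots,u_d\colon(\C^n,0)\to(\C,0)$ be holomorphic germs whose
differentials at $0$ are pairwise independent. The tuples of germs
$\psi_i\colon(\C,0)\to(\C,0)$ with $\sum_i\psi_i\circ u_i=0$ form a space
of dimension at most $\binom{d-1}{2}$.
\end{lemma}

\begin{proof}
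Filter this space by the least order of vanishing $k\ge1$ of the
$\psi_i$. The terms of order $k$ give a linear relation among the $d$
powers $(d_0u_i)^k$. Any $k+1$ of these powers are independent, by
Vandermonde. So the $k$-th graded piece has dimension at most
$\max(0,d-k-1)$. Now sum over $k$.
\end{proof}

\subsection{Higher Albanese maps}
For a pointed manifold $Z$, let $\g_s(Z)$ be the complex Malcev Lie
algebra of the maximal $s$-step nilpotent quotient of $\pi_1(Z)$. Let
$U_s(Z)$ be the corresponding unipotent group; the image of $\pi_1(Z)$
is Zariski dense in it. When $Z$ is smooth and quasi-projective, we use
two results of Morgan, Hain and Zucker \cite{M,H,HZ}.

First, $\g_s(Z)$ carries a mixed Hodge structure, functorial and
compatible with the bracket. Its types $(p,q)$ satisfy $p,q\le0$ and
$(p,q)\ne(0,0)$. Second, there is a functorial, pointed,
$\pi_1$-equivariant holomorphic map from the universal cover
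$\widetilde Z$ to $U_s(Z)/F^0U_s(Z)$.

Let $I^{p,q}$ be Deligne's functorial bigrading of $\g_s(Z)$. Then
$\q(Z)=\bigoplus_{p<0}I^{p,q}$ is an ideal complementary to $F^0$. The
exponential therefore identifies $\q(Z)$ with $U_s/F^0U_s$ as an
algebraic variety. We obtain a functorial holomorphic map
\[
\lambda_Z\colon\widetilde Z\to\q(Z),
\]
which vanishes at the base point. Its image contains a $\pi_1$-orbit, so
it is Zariski dense. (Density is used in a similar way by Kim \cite{Kim}.)

\begin{theorem}\label{thm=main}
Let $M$ be the complement of a normal crossing divisor in a connected
compact complex manifold $\oM$. Let $f_1,\dots,f_d$ be pairwise
independent holomorphic maps $M\to C_i$ that extend to $\oM\to\oC_i$.
For each $s\ge1$, the cokernel $Q_s$ of
$\g_s(M)\to\bigoplus_i\g_s(C_i)$ is a quotient mixed Hodge structure, and
\begin{equation}\label{eq=main}
\dim Q_s\le(d-1)(d-2)-\sum_{p<0,\;q<0}h^{p,q}(Q_s).
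\end{equation}
\end{theorem}

\begin{proof}
The image of $\oM$ in $\prod\oC_i$ is a projective variety, by the
theorems of Remmert and Chow. Choose a smooth, dense, Zariski open subset
$Z\subset\prod C_i$ of this image, over which $\oM$ and all boundary
strata are submersive. The preimage $M^\circ\subset M$ of $Z$ is a fiber
bundle over $Z$, and its fiber has finitely many components. Hence
$\pi_1(M^\circ)$ maps onto $\pi_1(M)$, and onto a finite-index subgroup
of $\pi_1(Z)$. So $\g_s(M)$ and $\g_s(Z)$ have the same image, and we may
replace $M$ by $Z$. Take a base point at which the $df_i$ are pairwise
independent.

Let $(\xi_i)\in\bigoplus_i\q(C_i)^*$ annihilate the image of $\q(Z)$. By
functoriality, the germs $\psi_i=\xi_i\circ\lambda_{C_i}$ satisfy
$\sum_i\psi_i\circ f_i=0$. If $\psi_i=0$, then $\xi_i$ vanishes on the
image of $\lambda_{C_i}$, so $\xi_i=0$. Lemma \ref{lem=bol} now gives
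\[
\sum_{p<0}h^{p,q}(Q_s)\le\binom{d-1}{2}.
\]
By conjugation, the same bound holds for the sum over $q<0$. Every type
has $p<0$ or $q<0$, so adding the two bounds yields \eqref{eq=main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}\eqref{a1} and Theorem
\ref{thmB}\eqref{b1}, \eqref{b2}]
The dual of $Q_1$ is the kernel of $\bigoplus\TT^i\to H^1(G,\C)$, so
$\delta=\dim Q_1$. The codimension in Theorem \ref{thmB}\eqref{b1} is
$\sup_s\dim Q_s$. This proves the first two assertions.

Let $A\subset\T_G$ be the finite group generated by the intersections
$\V^i\cap\V^j$, $i\ne j$. A pencil induces injections on $H^1$ with
twisted coefficients, so $\delta(\rho)=0$ for $\rho\notin A$. Let
$M'\to M$ and $C_i'\to C_i$ be the abelian covers defined by $A$ and
$A\cap\V^i$. The $f_i$ lift to pairwise independent equivariant maps
$M'\to C_i'$. By Grauert--Remmert and Hironaka, these extend to a smooth
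compactification of $M'$. Decomposing under the deck group, we see that
the kernel of $\bigoplus H^1(C_i',\C)\to H^1(M',\C)$ has dimension
$\sum_{\rho\in A}\delta(\rho)$. Apply Theorem \ref{thm=main} to $M'$,
with $s=1$.
\end{proof}

\section{The extremal case}\label{sec=extremal}

We now bound the holomorphic relations a second time, keeping track of
equality. The estimate for each pair of maps is a form of the
Castelnuovo--Severi inequality.

\begin{prop}\label{prop=index}
Let $X$ be a compact K\"ahler manifold, and let $f_i\colon X\to C_i$ be
$d\ge3$ pairwise independent maps to compact curves. Set
$V_i=f_i^*H^0(C_i,\Omega^1)$. The kernel $R$ of
$\bigoplus V_i\to H^{1,0}(X)$ has dimension $r\le\binom{d-1}{2}$.

If equality holds, each projection $R\to V_i$ is injective. Moreover,
for $i\ne j$, some element of
$V_i\wedge\overline V_j+V_j\wedge\overline V_i$ has as its cohomology
class a non-zero combination of the fiber classes of $f_1,\dots,f_d$.
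\end{prop}

\begin{proof}
Fix a K\"ahler class $\kappa$, and put
$x\cdot y=\int_Xx\,y\,\kappa^{\dim X-2}$ on $H^{1,1}(X,\mathbb R)$. By
the Hodge index theorem, this form is non-degenerate with exactly one
positive direction. Let $F_i$ be a positive multiple of the fiber class
of $f_i$. Then $F_i^2=0$, and $n_{ij}=F_i\cdot F_j>0$ for $i\ne j$.

Since $d\ge3$, the function $\sum_{i<j}c_ic_jn_{ij}$ is proper on
$\{c_i>0,\ \prod c_i=1\}$. Rescaling by a point where it is minimal, and
then by a common factor, we arrange that $\omega=\frac1d\sum F_i$
satisfies $\omega\cdot F_i=1$ for all $i$. Then $\omega^2=1$ and
$\sum_{i<j}n_{ij}=d^2/2$.

Define a Hermitian product on $V_i$ by
$[\sqrt{-1}\,a\wedge\bar b]=\pa ab F_i$. Assume $r>0$, and choose an
orthonormal basis $(a_1^s,\dots,a_d^s)$, $1\le s\le r$, of $R$. The
matrices $h_i=(\pa{a_i^s}{a_i^t})_{s,t}$ are positive semidefinite, with
sum $I_r$. For $i\ne j$, consider the real class
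\[
\gamma_{ij}=\sqrt{-1}\sum_s\big[a_i^s\wedge\bar a_j^s+a_j^s\wedge\bar a_i^s\big].
\]
It is orthogonal to $F_i$ and $F_j$, and
$\gamma_{ij}^2=-2n_{ij}\tr(h_ih_j)$. The class
$\omega_{ij}=\omega-(F_i+F_j)/n_{ij}$ is also orthogonal to $F_i$ and
$F_j$, and $\omega_{ij}^2=1-2/n_{ij}$. The form is negative definite on
$\{F_i,F_j\}^\perp$. Hence $n_{ij}\le2$, and
\begin{equation}\label{eq=pair}
(\gamma_{ij}\cdot\omega)^2=(\gamma_{ij}\cdot\omega_{ij})^2
\le2(2-n_{ij})\tr(h_ih_j).
\end{equation}
The relations $\sum_ia_i^s=0$ give
$\sum_i\tr(h_i)F_i+\sum_{i<j}\gamma_{ij}=0$, so
$r=-\sum_{i<j}\gamma_{ij}\cdot\omega$. By \eqref{eq=pair} and
Cauchy--Schwarz,
\begin{align*}
r^2&\le\sum_{i<j}(2-n_{ij})\cdot\sum_{i<j}2\tr(h_ih_j)\\
&=\frac{d(d-2)}2\Big(r-\sum_i\tr(h_i^2)\Big)
\le\frac{d(d-2)}2\cdot\frac{r(d-1)}d .
\end{align*}
This is the asserted bound.

If equality holds, then $h_i=I_r/d$ for all $i$. So $R\to V_i$ is
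injective, and $\gamma_{ij}^2<0$. Equality in Cauchy--Schwarz makes all
the numbers $2-n_{ij}$ equal, hence positive, so $\omega_{ij}\ne0$.
Equality in \eqref{eq=pair} then shows that $\gamma_{ij}$ is a non-zero
multiple of $\omega_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}\eqref{a3}]
By \eqref{eq=main}, the kernel of $\bigoplus H^1(C_i,\C)\to H^1(M,\C)$ is
pure of weight $1$, with $h^{1,0}=\binom{d-1}{2}$. Since $H^1(\oM,\C)$
injects into $H^1(M,\C)$, this kernel is $R\oplus\overline R$, where $R$
is defined by the extended maps $\oM\to\oC_i$. So equality holds in
Proposition \ref{prop=index}. The injectivity of $R\to V_i$ gives the
first claim. For the second, note that $V_k\ne0$, so the fiber class of
$f_k$ is a product of two elements of $\TT^k$. Restrict the resulting
relation to $M$, and recall that $H^2(G,\C)$ injects into $H^2(M,\C)$.
\end{proof}

\section{Collinear points on plane curves}\label{sec=plane}

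Let $\nu\colon C\to\PP^2$ be the normalization of an irreducible nodal
curve of degree $d\ge3$. By Severi's theorem, the nodes of a nodal plane
curve, reducible or not, can be smoothed independently. In particular,
every genus $0\le g\le\binom{d-1}{2}$ occurs. Define
\[
Y=\{(\ell,x_1,\dots,x_d)\in\dP\times C^d\mid\nu^*\ell=x_1+\cdots+x_d\},
\]
and let $f_i\colon Y\to C$ be the projections. The symmetric group $S_d$
acts on $Y$, with quotient $\dP$ and with branch locus the dual curve
$C^*$. The quotient $Y/S_{d-1}$ is a $\PP^1$-bundle over $C$. The map
$(f_1,f_2)\colon Y\to C\times C$ has degree $(d-2)!$, so the $f_i$ are
pairwise independent.

\begin{lemma}\label{lem=smooth}
For a general small deformation of $(C,\nu)$, the surface $Y$ is smooth
and connected. Each $f_i$ has connected fibers, and each fiber has a
reduced component.
\end{lemma}

\begin{proof}
The normal bundle $N$ of the immersion $\nu$ has degree $2g-2+3d$. So the
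deformations of $(C,\nu)$ are parametrized by a smooth germ $B$ with
tangent space $H^0(N)$, see \cite{Ho}. Let $\mathcal Y\to B$ be the
corresponding family of surfaces.

Take a line with $\nu^*\ell=\sum m_kp_k$. By Weierstrass preparation,
$\mathcal Y$ is locally pulled back from the spaces of ordered roots,
along a map $B\times\dP\to\prod_k\C^{m_k-1}$ to monic polynomials with
zero sum of roots. Along $B$, the differential of this map is the
restriction $H^0(N)\to H^0(N|_E)$, where $E=\sum(m_k-1)p_k$. It is onto,
because $\deg N(-E)>2g-2$. Thus $\mathcal Y$ is smooth, and so is its
general fiber. The monodromy of a general line section is $S_d$
\cite[III.1]{ACGH}, so $Y$ is connected.

Let $Y\to C_1\to C$ be the Stein factorization of $f_1$. The stabilizer
$S_{d-1}$ of the index $1$ acts on $C_1$, with quotient $C$. The
projection of $C$ from a general point of $C$ is ramified. Hence the
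fixed curve of each transposition in $S_{d-1}$ dominates $C$. These
transpositions therefore act trivially on $C_1$, and $C_1=C$. Finally,
$f_i$ is a submersion over the lines transverse to $\nu$, and such lines
pass through every point of $\nu(C)$.
\end{proof}

From now on, $(C,\nu)$ is chosen as in this lemma.

\begin{proof}[Proof of Theorem \ref{thmA}\eqref{a2}]
For $d=2$, take a product of curves. Otherwise, write the desired value
as $2g+\epsilon$ with $\epsilon\in\{0,1\}$, and take $C$ of genus $g$. If
$\epsilon=1$, then $\nu(C)$ has a node. Let $S\subset\nu(C)$ consist of
three smooth points and $\epsilon$ nodes. Put
$C^\circ=C\setminus\nu^{-1}(S)$, and let $M\subset Y$ be the preimage of
the set of lines missing $S$. The maps $f_i\colon M\to C^\circ$ are $d$
distinct pencils.

The kernel of $H^1(C^\circ,\C)^d\to H^1(M,\C)$ is $S_d$-stable. By
genericity it contains no copy of the standard representation. So it
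consists of the tuples $(a,\dots,a)$ with $\sum f_i^*a=0$. This sum
descends to $M/S_d$, which is the complement of a line arrangement. It
therefore vanishes exactly when its residues
$\sum_{\nu(p)=P}\operatorname{res}_pa$, for $P\in S$, all vanish. Such
classes $a$ form a space of dimension $2g+\epsilon$. When $g\ge2$ and
$\epsilon=0$, the same argument works with $S=\emptyset$ and $M=Y$.
\end{proof}

\section{Subgroups of products of surface groups}\label{sec=serre}

Throughout this section, $d\ge5$ and $g\ge2$.

\subsection{The groups}
For a group $\Phi$, let $K(\Phi)$ be the kernel of the sum map
$\Phi^d\to\Phi_{\rm ab}$, and put
$W(\Phi)=K(\Phi)\rtimes S_d\subset\Phi\wr S_d$. Write $x^{(i)}$ for
$x\in\Phi$ placed in the $i$-th factor. The group $W(\Phi)$ is generated
by the {\em reflections}
\[
t_{ij}(x)=x^{(i)}\,(ij)\,(x^{(i)})^{-1},
\]
and these are all conjugate. Set
$x_{ij}=t_{ij}(x)t_{ij}(1)=x^{(i)}(x^{-1})^{(j)}$. We need the following
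presentation, due to Rowen, Teicher and Vishne.

\begin{theorem}[\cite{RTV}; see also \cite{Li}]\label{thm=rtv}
Let $\Phi$ be free of finite rank, and $d\ge5$. Then $K(\Phi)$ is
generated by the $x_{ij}$, with $x$ in a basis of $\Phi$. Defining
relations are
\[
x_{ij}x_{ji}=1,\qquad x_{ij}x_{jk}=x_{jk}x_{ij}=x_{ik},\qquad
(x_{ij},y_{kl})=1,
\]
for basis elements $x,y$ and distinct indices $i,j,k,l$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmC}\eqref{c1}]
The group $K=K_{g,d}$ is the quotient of $K(\Phi)$, with $\Phi$ free of
rank $2g$, by the surface relator placed in each factor. So it is
finitely presented.

We have $(x_{12},y_{13})=(x,y)^{(1)}$, and $K$ maps onto each factor.
Hence the lower central series satisfies $\Gamma_kK=(\Gamma_k\Sigma)^d$
for $k\ge2$. Write $E_\Sigma=\widehat{\mathfrak s}$, where $\mathfrak s$
is the graded Lie algebra on $H_1(\Sigma,\C)$ with one quadratic
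relation. Malcev completion is exact on finitely generated nilpotent
groups. So $E_K$ is the completion of
$\mathfrak k=\ker(\mathfrak s^d\to\mathfrak s_1)$. The same argument
applies to $\Phi$, with the free Lie algebra in place of $\mathfrak s$.
In that case the kernel is quadratic, because the relations of Theorem
\ref{thm=rtv} become linear relations and vanishing brackets, as in
\cite[\S7.1]{DPS}. The algebra $\mathfrak k$ is obtained from this kernel
by adding $d$ quadratic relations. Hence $K$ is $1$-formal
\cite[Lemma 2.9]{DPS}.

Put $H=H^1(\Sigma,\C)$. Then $H^1(K,\C)$ is $H^d$ modulo the diagonal.
Let $H_i$ be the image of the $i$-th summand. Any $d-1$ of the $H_i$ are
independent. The kernel of $\cup_K$ is dual to
$\mathfrak k_2=\mathfrak s_2^d$, so
\begin{equation}\label{eq=kercup}
\ker\cup_K=\bigoplus_i\ker\big(\cup_\Sigma\colon\bw H_i\to\C\big).
\end{equation}
Suppose $0\ne a\wedge b=\sum\eta_i$, with $\eta_i\in\bw H_i$. Renumber so
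that $\eta_d$ has the least rank. Then
$2\ge\sum_{i<d}\rank\eta_i-\rank\eta_d$. This forces $\eta_d=0$, and then
only one $\eta_i$ is non-zero. Thus $\R_1(K)=\bigcup H_i$. The $H_i$ are
$1$-isotropic of dimension $2g\ge4$, and they meet pairwise in $0$. The
annihilator of a non-zero $a\in H_i$ is a hyperplane in $H_i$. These are
the four conditions of \cite[Definition 6.1]{DPS}.
\end{proof}

\subsection{The obstruction}\label{ss=obstr}
Suppose $G$ is quasi-K\"ahler and $E_G\cong E_K$. Then $G$ is $1$-formal,
and $\cup_G$ is equivalent to $\cup_K$. So the $H_i$ are the tangent
spaces $\TT^i$, by \cite{DPS}, and $\delta=2g$. Theorem
\ref{thmA}\eqref{a1} gives $g\le\binom{d-1}{2}$.

If equality held, Theorem \ref{thmA}\eqref{a3} and \eqref{eq=kercup}
would give a non-zero element of $H_1\wedge H_2$ lying in
$\sum_k\bw H_k$. But the bivectors $x_{13}\wedge y_{24}$ annihilate every
$\bw H_k$, and they separate the points of $H_1\wedge H_2$. Hence
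$g<\binom{d-1}{2}$.

\subsection{Realizing the group}
Let $C$ have genus $g$, and identify $\pi_1(C)$ with $\Sigma$. Let $\G$
be the orbifold fundamental group of $Y/S_d$. This is
$\pi_1(\dP\setminus C^*)$ modulo the squares of the meridians, and it is
an extension of $S_d$ by $\pi_1(Y)$. We call the meridians in $\G$
{\em reflections}. They are all conjugate, since $C^*$ is irreducible.
The equivariant map $Y\to C^d$ induces a homomorphism
$\phi\colon\G\to W(\Sigma)$, which sends reflections to reflections.

Let $P_i\subset\G$ consist of the elements whose image under $\phi$ fixes
the index $i$ and has trivial $i$-th coordinate. Conjugation permutes the
$P_i$ through $S_d$. For $x\in\PP^2$, let $\Lambda_x\subset\dP$ be the
line of lines through $x$. If $F$ is the fiber of $f_i$ over a general
point $x$, then $\pi_1(F)\to\pi_1(Y)\to\Sigma\to1$ is exact, by Lemma
\ref{lem=smooth} and \cite[Lemma 1.5]{N}. So $P_i$ is the image of the
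orbifold fundamental group of $F/S_{d-1}$. This orbifold is $\Lambda_x$,
marked at the branch points of the projection of $C$ from $x$.

\begin{lemma}\label{lem=central}
If $g\le\binom{d-2}{2}$, we can choose $(C,\nu)$ so that $P_i\cap P_j$
centralizes every reflection lying over $(ij)$.
\end{lemma}

\begin{proof}
Choose $(C',\nu')$ of degree $d-1$ and genus $g$, as in Lemma
\ref{lem=smooth}, and mark the objects attached to it by primes. Take a
general line $L$ and a point $p\in L\cap\nu'(C')$. In a general
one-parameter family, smooth the node $p$ of $\nu'(C')\cup L$ and keep
all the other nodes. The local equation at $p$ is $uv=t$. For small
$t\ne0$, the normalization $C=C_t$ has genus $g$ and degree $d$, and $Y$
is smooth. Collapsing the disc that comes from $L$ identifies $\pi_1(C)$
with $\pi_1(C')$.

Let $U$ be the complement of a thin tubular neighborhood of $\Lambda_p$.
A line in $U$ meets $C$ in $d-1$ points near $C'$, and in one point near
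$L$, which we number $d$. So, for $t$ small, the orbifolds $Y/S_d$ and
$Y'/S_{d-1}$ are diffeomorphic over $U$. This gives a homomorphism
$\pi_1^{\rm orb}(U)\to\G$. The group $\G'$ is the quotient of
$\pi_1^{\rm orb}(U)$ by the meridian $\mu$ of $\Lambda_p$.

Let $x_t\in C_t$ tend to a general point $x\in L$. The projections of
$C_t$ from $x_t$ and of $C'$ from $x$ both have degree $d-1$, so they have
the same number of branch points. Those of the second projection lie in
the interior of $U$, because $\Lambda_x$ meets $\Lambda_p$ only at the
point $[L]$. They persist for small $t$, and so they account for all
branch points of the first. The disc $\Lambda_{x_t}\setminus U$ therefore
contains no branch point, and its boundary $\mu$ is trivial in $\G$. We
obtain a homomorphism $\iota\colon\G'\to\G$, with $\phi\iota=\phi'$,
whose image contains $P_d$. Consequently
\[
P_{d-1}\cap P_d\subset\iota(P'_{d-1}).
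\]

Now remove from $\Lambda_p$ small discs around $[L]$ and around the lines
tangent to $C'$. Over what remains, the tubular neighborhood is a bundle
of discs. Each disc meets $C^*$ in two distinct points, given by the two
tangents to the neck $uv=t$ in a given direction. Their meridians
$\gamma,\gamma'$ lie over $(d-1\;d)$. They generate a normal subgroup of
the fundamental group of this bundle of twice-punctured discs. In $\G$ we
have $\gamma\gamma'=\mu=1$, so that subgroup maps onto $\{1,\gamma\}$.
Hence $\gamma$ commutes with the image in $\G$ of the fundamental group
of the bundle. This image contains that of the boundary circle bundle,
which is $\iota(P'_{d-1})$. So $P_{d-1}\cap P_d$ centralizes $\gamma$,
and the lemma follows by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}\eqref{c3}]
Choose $(C,\nu)$ as in Lemma \ref{lem=central}. It suffices to show that
$\phi$ is an isomorphism, for then $\pi_1(Y)\cong K_{g,d}$.

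{\em Step 1: generators.} By Zariski's theorem, $\G$ is generated by the
meridians on a general line. By the L\"uroth--Clebsch normal form
\cite{F}, we may choose them to be
\[
a_0,\dots,a_{2g+1},\ b_2,b_2',\ \dots,\ b_{d-1},b_{d-1}',
\]
with product $1$, where $a_i$ lies over $(12)$ and $b_j,b_j'$ lie over
$(j\;j{+}1)$. Each meridian determines an arc in $C$ joining two sheets.
The complement of these arcs consists of $d$ discs. Use the arcs of
$a_0,b_2,\dots,b_{d-1}$ to join the base points. Then $\Sigma$ is
generated by the other arcs, and its defining relations are the $d$
coordinates of the image of the above product. The last $d-2$ relations
kill the arcs of the $b_j'$. Thus
\[
\phi(a_i)=t_{12}(x_i),\qquad\phi(b_j)=\phi(b_j')=t_{j,j+1}(1),\qquad
\Sigma=\Phi/\mathcal N.
\]
Here $x_0=1$, the group $\Phi$ is free on $x_1,\dots,x_{2g+1}$, and
$\mathcal N$ is the normal closure of the words $\rho_1,\rho_2$ defined by
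\[
\rho:=t_{12}(x_0)\cdots t_{12}(x_{2g+1})=(\rho_1,\rho_2,1,\dots,1)
\in W(\Phi).
\]
In particular, $\phi$ is onto.

{\em Step 2: $\phi$ is injective on reflections.} Let $r$ be a reflection
over $(12)$, and suppose $\phi(h)$ commutes with $\phi(r)$. We must show
that $h$ commutes with $r$. After multiplying by $r$ if necessary, $h$
fixes the indices $1$ and $2$. Let $\Delta\subset Y$ be the fixed curve
of $(12)$. The centralizer of $r$ contains the image of the orbifold
fundamental group of $\Delta/S_{d-2}$. The underlying space of this
orbifold is identified with $C$ by $f_1$. So we can multiply $h$ by an
element of the centralizer, fixing $1$ and $2$, to make the first
coordinate of $\phi(h)$ trivial. Since $\phi(h)$ commutes with $\phi(r)$,
its second coordinate is then trivial too. Now $h\in P_1\cap P_2$, and
Lemma \ref{lem=central} applies.

{\em Step 3: the inverse.} Each reflection of $W(\Sigma)$ now lifts to a
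unique reflection of $\G$. So every relation $tt't=t''$ among reflections
lifts. In particular, reflections on disjoint pairs of indices commute in
$\G$, and the Coxeter relations of $S_d$ hold in $\G$. So do the Coxeter
relations of the affine Weyl group of type $\widetilde A_2$ on the
generators $t_{ij}(1)$, $t_{jk}(1)$, $t_{ik}(x)$. The first two families
of relations in Theorem \ref{thm=rtv} hold in that affine Weyl group.
Hence all the relations of Theorem \ref{thm=rtv} hold in $\G$,
compatibly with the action of $S_d$. We obtain a homomorphism
$\psi\colon W(\Phi)\to\G$ such that $\phi\psi$ is the natural projection.
By Step 1, $\psi$ is onto and $\psi(\rho)=1$.

It remains to see that $\rho$ normally generates
$\ker(\phi\psi)=\mathcal N^d\cap K(\Phi)$. Taking commutators of $\rho$
with the elements $x_{13}$ and $x_{23}$, we find that its normal closure
contains $(\Phi,\mathcal N)^d$. Modulo this subgroup, $\mathcal N^d$ is
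abelian, generated by the $\rho_1^{(i)}$ and $\rho_2^{(i)}$. In
$\Phi_{\rm ab}$ we have $[\rho_1]=-[\rho_2]\ne0$. So an element lies in
$K(\Phi)$ exactly when $\rho_1$ and $\rho_2$ occur in it with the same
total exponent. Such elements are generated by the conjugates
$\rho_1^{(i)}\rho_2^{(j)}$, $i\ne j$, of $\rho$.
\end{proof}

\subsection{Realizing the Malcev Lie algebra}
To finish the proof of Theorem \ref{thmC}\eqref{c2}, we may assume
$\binom{d-2}{2}<g<\binom{d-1}{2}$. The group $\pi_1(Y)$ is $1$-formal
\cite{DGMS}. So it is enough to show that $H^1(Y,\C)$ is $H^d$ modulo the
diagonal, and that the cup product of $Y$ has kernel \eqref{eq=kercup}.

For $a,b\in H=H^1(C,\C)$, put $a_i=f_i^*a$ and $\pa ab=\int_Cab$. Write
$\int$ for $\frac1{(d-2)!}\int_Y$. Since $Y/S_d=\dP$, we have
$\sum_ia_i=0$. We also have $\int a_1b_1c_2e_2=\pa ab\pa ce$. Summing over
the index of $e$ and using symmetry, we obtain in turn
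\begin{equation}\label{eq=int}
\begin{aligned}
\int a_1b_1c_2e_3&=-\frac{\pa ab\pa ce}{d-2},\\
\int a_1b_2c_3e_4&=\frac{\pa ab\pa ce-\pa ac\pa be+\pa ae\pa bc}{(d-2)(d-3)}.
\end{aligned}
\end{equation}
Let $\Omega=\sum_k(p_k\otimes q_k-q_k\otimes p_k)$, for a symplectic basis
of $H$. Let $F_i$ be the fiber class of $f_i$. The pullback $\Delta_{ij}$
of the diagonal under $(f_i,f_j)$ has class $F_i+F_j-\Omega_{ij}$, and
its support is fixed pointwise by $(ij)$. Put
$D=\Delta_{12}+\Delta_{34}$. From \eqref{eq=int},
\begin{align*}
\frac12\int D^2&=(2-2g)+4+\frac{8g}{d-2}+\frac{4g(g-1)}{(d-2)(d-3)}\\
&=6+\frac{4g\big(g-\binom{d-4}{2}\big)}{(d-2)(d-3)}>0 .
\end{align*}

Let $\alpha$ be a holomorphic $1$-form on $Y$ that is negated by both
$(12)$ and $(34)$. Then $\alpha$ vanishes on every component of $D$. The
class $[\sqrt{-1}\,\alpha\wedge\bar\alpha]$ has square zero and is
orthogonal to $D$. By the Hodge index theorem it is zero, so $\alpha=0$.

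Every irreducible representation of $S_d$, other than the trivial and
the standard ones, contains a non-zero vector negated by two disjoint
transpositions. Indeed, its restriction to $S_4$ contains $[2,2]$,
$[2,1,1]$ or $[1^4]$. So $H^1(Y,\C)$ is generated by its
$S_{d-1}$-invariants, which are $f_d^*H$. Hence
$H^1(Y,\C)=H\otimes[d-1,1]$, as required.

The trivial and standard isotypic parts of $\bw H^1(Y,\C)$ together form
$\bigoplus_i\bw H_i$. On this subspace the cup product has kernel
\eqref{eq=kercup}, because the $F_i$ are independent. Any further kernel
would contain a non-zero vector negated by $(13)$ and $(24)$. Such
vectors are the images of elements of $H\otimes H$ under
$a\otimes b\mapsto(a_1-a_3)\wedge(b_2-b_4)$. By \eqref{eq=int},
\[
(d-2)(d-3)\int(a_1-a_3)(b_2-b_4)\,c_1e_2
=\big\langle T(a\otimes b),\,c\otimes e\big\rangle,
\]
where $\langle a\otimes b,c\otimes e\rangle=\pa ac\pa be$ and
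\[
T(a\otimes b)=-(d^2-3d+1)\,a\otimes b+b\otimes a+\pa ab\,\Omega .
\]
The eigenvalues of $T$ are $-d(d-3)$ on $\Sym^2H$, then $-(d-1)(d-2)$ on
the primitive part of $\bw H$, and $2g-(d-1)(d-2)$ on $\Omega$. None of
them is zero, so there is no further kernel. Together with
\S\ref{ss=obstr}, this completes the proof of Theorem \ref{thmC}.\qed

\section{Kummer surfaces}\label{sec=kummer}

In this section we prove Theorem \ref{thmB}\eqref{b3}. Let $C$ be a curve
of genus $2$, embedded in its Jacobian $J$ by a Weierstrass point, so
that $C=-C$. Let $\mathcal K=J/\pm1\subset\PP^3$ be the Kummer quartic.

\begin{lemma}\label{lem=fay}
For a general line $\ell\subset\PP^3$, there are points $a,b,c,e\in C$,
and points $x_0,\dots,x_3\in J$ lying over $\ell\cap\mathcal K$, such that
\begin{equation}\label{eq=had}
\begin{aligned}
2x_0&=a+b+c+e,&\qquad 2x_1&=a+b-c-e,\\
2x_2&=a-b+c-e,&2x_3&=a-b-c+e.
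\end{aligned}
\end{equation}
They can be taken to be algebraic functions of $\ell$. None of $a,b,c,e$
stays constant when $\ell$ turns about a general point of $\mathcal K$
inside a general plane.
\end{lemma}

\begin{proof}
Fay's trisecant theorem \cite[IIIb]{Mu} says that if $p_i\in C$ and
$2\zeta=p_1-p_2-p_3-p_4$, then $\zeta+p_2$, $\zeta+p_3$, $\zeta+p_4$ have
collinear images in $\mathcal K$. Given $a,b,c,e$, choose $x_0$ as in
\eqref{eq=had}, and put
\[
x_1=x_0-c-e,\qquad x_2=x_0-b-e,\qquad x_3=x_0-b-c.
\]
Apply Fay's theorem to $(a,b,c,e)$ and to $(a,e,-c,-b)$. For general
data, the four points $x_k$ have distinct, collinear images, and their
line does not lie on $\mathcal K$. That line determines the data up to
finitely many choices. The data form a fourfold, so they dominate the
Grassmannian of lines.

If the last assertion failed for $a$, say, then $a$ would be constant on
the two-dimensional family of lines through a general point of
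$\mathcal K$. Some fiber of the sum map $C^3\to J$ would then be a
surface. But all these fibers are curves.
\end{proof}

\begin{lemma}\label{lem=grid}
A general plane quartic admits an irreducible three-dimensional family of
equations $\ell_1\ell_2\ell_3\ell_4-m_1m_2m_3m_4=0$, with $\ell_i,m_j$
linear. For each $i,j$, this family dominates the threefold of pairs of
lines $(\ell_i,m_j)$ meeting on the quartic.
\end{lemma}

\begin{proof}
The pairs $(L,L')$ of products of four ordered linear forms depend on
$18$ parameters. So do the triples $(F,\ell,m)$, where $F$ is a quartic
form and $\ell,m$ are lines meeting on $F=0$. By symmetry, it is enough
to show that $(L,L')\mapsto(L-L',\ell_1,m_1)$ has injective differential
at a general point.

A vector in the kernel has $\dot L=\dot L'$. This quartic is divisible by
$\ell_1m_1$, and it vanishes at all points $\ell_i\cap\ell_k$ and
$m_j\cap m_k$. The residual conic thus passes through the six vertices of
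two general triangles, so it is zero. Hence $\dot L=\dot L'=0$, and none
of the eight lines moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}\eqref{b3}]
The plane sections of Kummer quartics dominate the moduli space of curves
of genus $3$, see Verra \cite{V}. So we may take $C$ with
$\operatorname{End}(J)=\Z$, and a general plane section of $\mathcal K$
to which Lemma \ref{lem=grid} applies. Let $X$ be a smooth projective
model of a finite cover of the resulting threefold, on which the
functions of Lemma \ref{lem=fay} are defined for all eight lines. We get
$16$ maps $X\to C$ from the $\ell_i$, and $16$ from the $m_j$. These
rational maps are morphisms, since $C$ has positive genus.

Let $\eta\in\bw H^1(J,\C)$ be a non-zero class of type $(2,0)$. For a map
$u\colon X\to J$, the element $u^*\eta\in\bw H^1(X,\C)$ is a quadratic
function of $u$. The substitution \eqref{eq=had} is orthogonal. So, for
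each line, the sum of the four $x_k^*\eta$ equals
$a^*\eta+b^*\eta+c^*\eta+e^*\eta$. Each of the $16$ points
$\ell_i\cap m_j$ is counted once by the $\ell_i$ and once by the $m_j$.
Therefore
\begin{equation}\label{eq=kummer}
\sum_{u\text{ from the }\ell_i}u^*\eta=\sum_{u\text{ from the }m_j}u^*\eta
\qquad\text{in }\bw H^1(X,\C).
\end{equation}

Use the point $\ell_i\cap m_j$ and the two slopes as local coordinates on
$X$. By Lemma \ref{lem=fay}, a map coming from $\ell_i$ depends on the
first slope and not on the second, and the reverse holds for $m_j$. So
every map on the left of \eqref{eq=kummer} is independent of every map on
the right.

Group the $32$ maps by their Stein factorizations, which are pencils
$X\to C_\alpha$. Each pencil occurs on one side only. Its contribution is
\[
\eta_\alpha=\sum_su_s^*\eta\in\bw H^1(C_\alpha,\C),
\]
for some non-constant maps $u_s\colon C_\alpha\to C$. Since
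$\operatorname{End}(J)=\Z$, the space
$\Hom(J(C_\alpha),J)\otimes H^1(J,\C)$ injects into $H^1(C_\alpha,\C)$.
Now $\eta_\alpha$ is the image of $(\sum_su_s^2)\otimes\eta$, so it is
non-zero. It has type $(2,0)$, so it lies in the kernel of the cup
product of $C_\alpha$. That kernel is dual to
$\gr^2\pi_1(C_\alpha)\otimes\C$.

Thus \eqref{eq=kummer} shows that
$\gr^2\pi_1(X)\otimes\C\to\bigoplus_\alpha\gr^2\pi_1(C_\alpha)\otimes\C$
is not onto. For projective manifolds, the lower central series of the
Malcev Lie algebra is its weight filtration, and morphisms are strict for
this filtration \cite{M,H}. Hence the image of $E_{\pi_1(X)}$ does not
contain the derived subalgebra of $\prod_\alpha E_{\pi_1(C_\alpha)}$.
\end{proof}

\end{document}
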